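# All the polynomial systems of recursions that can be solved algebraically by the recursion $y(\ell+1)=[1-y(\ell)]^p$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the systems of $N$ first-order recursions with polynomial right-hand sides that can be obtained from uncoupled copies of $y(\ell+1)=[1-y(\ell)]^p$ by an *arbitrary algebraic* change of variables. For each $p$ and $N$ there are finitely many, up to invertible polynomial changes of variables. We list them, count them, describe their evolution, and show that membership can be decided from the coefficients. The classification extends to any finite family of non-special rational recursions that satisfies a sharp condition on the degrees.

## 1. Introduction

This paper continues two papers by Calogero [1, 2] on recursions whose long-time behavior is understood although no closed formula for their solutions is known. Their starting point is

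$$y(\ell+1)=f(y(\ell)),\qquad f(y)=(1-y)^p,\qquad p\ge2,\tag{1}$$

with $\ell=0,1,2,\dots$. In [1] an affine change of variables is applied to $N$ copies of (1). This gives conditions on the coefficients of a polynomial system

$$x(\ell+1)=P(x(\ell)),\qquad x=(x_1,\dots,x_N),\tag{2}$$

that are *sufficient* for its evolution to be predictable. That paper ends by asking what nonlinear changes of variables would yield.

We answer this question for all algebraic changes of variables. These may be multivalued or non-invertible, and they may involve any number of copies of (1). Nothing is assumed about the degree of $P$ or its behavior at infinity. The answer (Theorem 1) is a finite list, and the systems of [1] together form one entry of it. Theorem 2 treats more general recursions in place of (1).

Part of the construction is known. The passage from zeros to coefficients of a polynomial is a standard source of solvable recursions [3], and in complex dynamics it gives Ueda's symmetric products [4, 5]. These are the blocks with $m=1$ below. The closest classifications that we know are the following.

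- Dabija and Jonsson [6] and Favre and Pereira [7] classify surface maps preserving a web. This overlaps with our case $N=2$.
- Pakovich [8] treats semiconjugacies in one variable.
- Zhang [9] treats semiconjugacies and quotients of a *general* endomorphism of projective space. Our product maps are not of that kind. The use of a stabilizing fiber product and its branch locus in Lemma 3 parallels [8, 9].

Our main outside tool is the Medvedev–Scanlon theory of invariant varieties [10, 11]. What is added here is the completeness of the list in every dimension, its uniqueness and enumeration, and the sharp condition under which the change of variables can be taken to be a finite map. For $N=2$, a related result on behavior at infinity is due to Favre and Jonsson [13].

**Notation.** Variables are complex unless stated otherwise. We write $f^{\circ k}$ for an iterate, $e_k$ for the elementary symmetric polynomials and $\mu_m$ for the group of $m$-th roots of unity. Two systems are *equivalent* if they are conjugate by a polynomial automorphism of $\mathbb C^N$. A *product* of systems consists of these systems side by side, in separate variables.

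A rational function $f$ of degree $d\ge2$ is *special* if it is Möbius conjugate to $y^{\pm d}$, to a Chebyshev polynomial or its negative, or to a Lattès map. A cycle of $f$ is *exceptional* if the local degree equals $d$ at each of its points; these points are then also called exceptional. We let $\kappa(f)$ be the largest geometric mean of the local degrees along a non-exceptional cycle, so that

$$1\le\kappa(f)<\deg f .$$

A map $\hat f$ *covers* $f$ if $\pi\circ\hat f=f\circ\pi$ for a nonconstant rational $\pi$. Two rational functions are *related* if some rational function covers both. ■

## 2. A nonlinear change of variables

Let $\mathcal F$ be a finite set of non-special rational functions of degree at least 2. We call the system (2) **$\mathcal F$-solvable** if there are $f_1,\dots,f_M\in\mathcal F$, with repetitions allowed, and an irreducible variety $Z\subset\mathbb C^N\times(\mathbb P^1)^M$ such that:

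- $Z$ is mapped into itself by $(P,F)$, where $F=(f_1,\dots,f_M)$ acts coordinatewise;
- $Z$ projects dominantly to $\mathbb C^N$;
- $Z$ projects dominantly and generically finitely to $(\mathbb P^1)^M$.

In words, the general solution $x(\ell)$ is a fixed algebraic function of the solutions of the uncoupled recursions $y_i(\ell+1)=f_i(y_i(\ell))$.

To construct such systems, fix positive integers $n,m$, with $m=1$ if $n=1$. Define $x=\Phi(t)$ by

$$x_k=e_k(t_1^m,\dots,t_n^m)\quad(1\le k<n),\qquad x_n=t_1\cdots t_n.\tag{3a}$$

These polynomials generate the invariants of the reflection group $G(m,m,n)$. This group permutes the $t_i$ and multiplies them by elements of $\mu_m$ whose product is 1. Let the $t_i$ evolve by

$$t_i(\ell+1)=g_i(t_i(\ell)),\qquad g_i(t)=\zeta_i\,t^r h(t^m),\qquad \zeta_i\in\mu_m,\tag{3b}$$

where $h$ is a polynomial and $r\ge0$. With $s_i=t_i^m$ we get

$$x_k(\ell+1)=e_k\big(s_1^rh(s_1)^m,\dots,s_n^rh(s_n)^m\big)\quad(k<n),\qquad x_n(\ell+1)=x_n^r\prod_i\zeta_ih(s_i),\tag{3c}$$

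with the right-hand sides taken at time $\ell$. Since $e_n(s)=x_n^m$, these right-hand sides are polynomials in $x$. We call the system (3c) a **block** of size $n$. A product of blocks is a finite map, because $\Phi$ and the $g_i$ are finite.

For the recursion (1), write $p=ab$ with $a\ge2$, and put

$$q_a(t)=(1-t^a)^b.\tag{4}$$

For $m\mid a$, let $B(n,m,a)$ be the block with all $g_i=q_a$. Its coefficients are integers.

**Theorem 1.** *Let $f(y)=(1-y)^p$ with $p\ge2$.*

*(i) The system (2) is $\{f\}$-solvable if and only if it is equivalent to a product of blocks $B(n,m,a)$, where $m\mid a\mid p$, $a\ge2$, and $m=1$ if $n=1$.*

*(ii) The blocks are unique up to order. Every birational conjugacy between two such products is a permutation of blocks.*

*(iii) Let $\tau(p)$ be the number of divisors of $p$, and $\tau_3(p)=\sum_{a\mid p}\tau(a)$. The number of equivalence classes in $N$ variables is the coefficient of $z^N$ in*

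$$\mathcal N(z)=(1-z)^{1-\tau(p)}\prod_{n\ge2}(1-z^n)^{1-\tau_3(p)}.\tag{5}$$

*For real systems, up to real polynomial automorphisms, it is the coefficient of $z^N$ in $\mathcal N(z)\mathcal N(z^2)$.*

*(iv) If $\deg P\le D$, the automorphism taking $P$ to its product of blocks has degree less than $ND^{N+1}$. Hence solvability is equivalent to a computable finite Boolean combination of polynomial equations, with integer coefficients, in the coefficients of $P$.*

All the systems obtained in [1] from copies of (1) are equivalent to the product of $N$ blocks $B(1,1,p)$, through $t_i=1-y_i$.

**Theorem 2.** *Suppose that*

$$\max_{f\in\mathcal F}\kappa(f)<\min_{f\in\mathcal F}\deg f,\tag{6}$$

*which always holds if the members of $\mathcal F$ have the same degree. Then (2) is $\mathcal F$-solvable if and only if it is equivalent to a product of blocks in which each $g_i$ is related to a member of $\mathcal F$. If $\mathcal F$ consists of polynomials and (6) fails, this conclusion is false already for $N=2$.*

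## 3. The case of general uncoupled recursions

This section proves Theorem 2. The "if" part is immediate. Let $\hat f_i$ cover $g_i$ through $\rho_i$ and cover $f_i\in\mathcal F$ through $\pi_i$. Take for $Z$ the closure of the image of $s\mapsto(\Phi(\rho(s)),\pi(s))$.

### 3.1. Preliminary facts

An orbit of $f$ meets each non-periodic critical point at most once and enters at most one cycle. Exceptional cycles are totally invariant. Hence there is a constant $C$ such that

$$\deg_z f^{\circ k}\le C\,\kappa(f)^k\qquad\text{for all $k$ and all non-exceptional } z.\tag{7}$$

In particular, the number of preimages of such a point under $f^{\circ k}$ tends to infinity.

If $\hat f$ covers $f$, each cycle of $f$ is the image of a cycle of $\hat f$. By the chain rule, a cycle and its image have the same mean local degree. So related maps have the same degree and the same $\kappa$.

The special maps are the finite quotients of affine maps of a cylinder or a torus [14]. Consequently, if a holomorphic self-map of a compact Riemann surface covers a non-special $f$, the surface is the sphere and the map is non-special. A map with two exceptional points is special. Therefore a map related to a non-special one has at most one exceptional point.

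We use two results of Medvedev and Scanlon.

**(MS1)** ([10]; in this form [11, Theorem 1.3].) Let $V\subset(\mathbb P^1)^n$ be irreducible and preperiodic under a coordinatewise map with non-special components of degree at least 2. Then $V$ is a component of an intersection of pullbacks of curves from pairs of coordinates. In particular, if no coordinate is constant on $V$, then $\dim V$ is the number of classes of coordinates under pairwise algebraic dependence on $V$.

**(MS2)** ([10]; see also [19, Theorem 2.2].) Let $f$ be a non-special polynomial. An irreducible $(f,f)$-periodic curve on which neither coordinate is constant is the graph, over one of the axes, of a polynomial commuting with an iterate of $f$.

**Lemma 1.** *Let $F=(f_1,\dots,f_M)$ have components of degree at least 2, and let $\Delta\subset(\mathbb P^1)^M$ be a hypersurface with $F^{-1}(\Delta)\subset\Delta$. Then each component of $\Delta$ has the form $\{y_i=c\}$ with $c$ exceptional for $f_i$.*

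*Proof.* Suppose a point of $\Delta$ has no exceptional coordinate. By (7), its iterated preimages are products of finite sets whose sizes all tend to infinity. A fixed nonzero multihomogeneous polynomial cannot vanish on all of them. ■

### 3.2. Reduction to a finite symmetry group

Let (2) be $\mathcal F$-solvable, and put $K=\mathbb C(Z)$. The time shift is an endomorphism $\sigma$ of $K$ with $\sigma x=P(x)$ and $\sigma y_i=f_i(y_i)$. Extend it to an algebraic closure $\Omega$ of $K$, where it is an automorphism.

Let $\Omega_i$ be the algebraic closure of $\mathbb C(y_i)$ in $\Omega$, so that $\sigma\Omega_i=\Omega_i$. The compositum $\Pi=\Omega_1\cdots\Omega_M$ is the fraction field of $\Omega_1\otimes_{\mathbb C}\cdots\otimes_{\mathbb C}\Omega_M$. Each group $\operatorname{Aut}(\Omega_i/\mathbb C)$ acts on $\Pi$, trivially on the other factors.

For a field $\mathbb C\subset L\subset\Pi$, let $H_i\subset\operatorname{Aut}(\Omega_i/\mathbb C)$ be the subgroup fixing $L$ pointwise. Let $L_i\subset\Omega_i$ be the fixed field of $H_i$. We call the $L_i$ the *factors* of $L$.

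**Lemma 2.** *We have $L\subset L_1\cdots L_M$. If $L\subset E_1\cdots E_M$ with fields $\mathbb C\subset E_i\subset\Omega_i$, then $L_i\subset E_i$. If $\sigma L\subset L$, then $\sigma L_i\subset L_i$.*

*Proof.* Let $R$ be a $\mathbb C$-domain on which $H_i$ acts trivially, and let $z\in\operatorname{Frac}(\Omega_i\otimes R)$ be fixed by $H_i$. The elements $u\in\Omega_i\otimes R$ with $uz\in\Omega_i\otimes R$ form a nonzero $H_i$-stable $\Omega_i$-vector space.

Choose a nonzero such $u$ with as few nonzero coordinates as possible in a $\mathbb C$-basis of $R$, one of them equal to 1. By minimality $u$ is fixed by $H_i$. Thus $u$ and $uz$ lie in $L_i\otimes R$. Doing this for $i=1,\dots,M$ in turn proves the first claim.

The second claim holds because $\operatorname{Aut}(\Omega_i/E_i)$ is contained in $H_i$ and has fixed field $E_i$. For the third, apply the second with $E_i=\sigma^{-1}L_i$. ■

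**Lemma 3.** *We have $K\subset\Pi$.*

*Proof.* The fields $\sigma^k(K)\,\mathbb C(y)$ form a decreasing sequence of finite extensions of $\mathbb C(y)$. They stabilize at a field $E$ with $E=\sigma(E)\,\mathbb C(y)$. Since $[\sigma E:\sigma\mathbb C(y)]=[E:\mathbb C(y)]$, the fields $\sigma E$ and $\mathbb C(y)$ are linearly disjoint over $\sigma\mathbb C(y)$. Geometrically, the normal finite cover $Y\to(\mathbb P^1)^M$ with function field $E$ is isomorphic to the normalization of its own pullback by $F$.

Call a hypersurface $\{y_i=c\}$ *vertical*. The map $F$ ramifies only along vertical hypersurfaces, and it maps these to vertical hypersurfaces. So if $Y$ is branched over a non-vertical irreducible hypersurface, it is branched over every component of its preimage, and these components are non-vertical. By Lemma 1, $Y$ has no non-vertical branch component.

By purity of the branch locus, $Y$ is unramified over a product $U_1\times\cdots\times U_M$ of punctured spheres. A subgroup of finite index in $\prod_i\pi_1(U_i)$ contains a product of subgroups of finite index. Hence $Y$ is dominated by a product of finite covers of the $U_i$, and $E\subset\Pi$. Finally, $\sigma^kK\subset E$ for large $k$, and $\sigma\Pi=\Pi$. ■

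By Lemmas 2 and 3, the factors $K_i$ of $K$ are $\sigma$-stable finite extensions of $\mathbb C(y_i)$. By Section 3.1, $K_i=\mathbb C(s_i)$ with $\sigma s_i=\hat f_i(s_i)$, where $\hat f_i$ is a non-special cover of $f_i$. So $x$ is a *rational* function of $s=(s_1,\dots,s_M)$.

**Lemma 4.** *Let $\Phi,\Phi'$ be dominant rational maps to $\mathbb C^N$ with $\Phi\circ F=P\circ\Phi$ and $\Phi'\circ F'=P\circ\Phi'$. Here $F,F'$ are coordinatewise maps in $M$ and $M'$ variables, with non-special components of degree at least 2. Let $s,s'$ be tuples in a field, each algebraically independent over $\mathbb C$, with $\Phi(s)=\Phi'(s')=x$. Suppose $\mathbb C(s,s')$ has transcendence degree $M+M'-N$.*

*Then there are $N$ disjoint pairs $(s_i,s'_j)$ of algebraically dependent elements, and their members are algebraic over $\mathbb C(x)$.*

*Proof.* Restrict $\Phi$ and $\Phi'$ to dense open sets on which they are submersions. Their fiber product then has pure dimension $M+M'-N$, so $(s,s')$ is a generic point of one of its finitely many components. The pair $(F(s),F'(s'))$ satisfies the same hypotheses. Hence the locus of $(s,s')$ is preperiodic.

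By (MS1), the $M+M'$ coordinates fall into $M+M'-N$ dependence classes. Each class contains at most one $s_i$ and at most one $s'_j$. So exactly $N$ classes are pairs.

The assumption on transcendence degree says that $\mathbb C(s)$ and $\mathbb C(s')$ are algebraically independent over $\mathbb C(x)$. An element algebraic over both is therefore algebraic over $\mathbb C(x)$. ■

**Proposition 1.** *Put $L=\mathbb C(x)$. After renumbering, there are $t_i\in\Omega_i$ for $1\le i\le N$ with the following properties.*

1. *We have $\sigma t_i=g_i(t_i)$, where $g_i$ is a rational function related to $f_i$.*
2. *The field $\mathbb C(t_1,\dots,t_N)$ is a finite Galois extension of $L$.*
3. *Its Galois group $\Gamma$ permutes the fields $\mathbb C(t_i)$, and no nontrivial element of $\Gamma$ fixes $N-1$ of the $t_i$.*

*Proof.* Apply Lemma 4 to $s$ and to a copy of $s$ independent of it over $L$. It shows that $N$ of the $s_i$, say $s_1,\dots,s_N$, are algebraic over $L$. Then $L$ is algebraic over $\mathbb C(s_1,\dots,s_N)$. This field is algebraically closed in $\mathbb C(s)$, so it contains $L$. We discard the other variables.

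The factors $L_i\subset\mathbb C(s_i)$ are $\sigma$-stable. None equals $\mathbb C$, because $L$ has transcendence degree $N$. By Lüroth's theorem $L_i=\mathbb C(t_i)$ with $\sigma t_i=g_i(t_i)$, and $\hat f_i$ covers $g_i$.

Let $\gamma$ be an automorphism over $L$ of the algebraic closure of $L$. Lemma 4, applied to $s$ and $\gamma s$, shows that $\gamma$ permutes $\Omega_1,\dots,\Omega_N$. Since $L=\gamma L\subset\gamma(L_1)\cdots\gamma(L_N)$, Lemma 2 gives $L_j\subset\gamma(L_i)$ whenever $\gamma\Omega_i=\Omega_j$. The same argument for $\gamma^{-1}$ gives equality. So $\mathbb C(t)$ is Galois over $L$, and $\Gamma$ permutes the $L_i$.

An element of $\Gamma$ fixing all $t_j$ with $j\ne i$ extends to an element of $H_i$. It therefore also fixes $t_i$. ■

Neither (6) nor the polynomial form of $P$ has been used so far.

### 3.3. The change of variables is polynomial and finite

Write $x=\Phi(t)$ and $G=(g_1,\dots,g_N)$, so that

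$$\Phi\circ G=P\circ\Phi.\tag{8}$$

Let $\Delta\subset(\mathbb P^1)^N$ be the union of the polar hypersurfaces of the components of $\Phi$. Since $G$ is finite and $P$ is polynomial, (8) gives $G^{-1}(\Delta)\subset\Delta$. By Lemma 1, the components of $\Delta$ have the form $\{t_i=c\}$ with $c$ exceptional.

Every index $i$ occurs. Indeed, some component of $\Phi$ is nonconstant in $t_i$, and so has a pole on a general line in that direction. Thus each $g_i$ has exactly one exceptional point, which we move to $\infty$. Now the $g_i$ and $\Phi$ are polynomial.

The group $\Gamma$ preserves $\Delta=\bigcup_i\{t_i=\infty\}$, so it acts affinely on $\mathbb C^N$. Being finite, it has a fixed point, which we translate to the origin. Then $\Gamma$ consists of monomial matrices.

The next lemma is the only place where (6) is needed.

**Lemma 5.** *Under (6), $\Phi$ is not constant on any algebraic curve in $\mathbb C^N$.*

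*Proof.* Suppose that $\Phi$ maps an irreducible curve $\Sigma$ to a point $x^*$. We may assume that $t_1$ is nonconstant on $\Sigma$. Put $d=\deg g_1$ and $\kappa=\max_i\kappa(g_i)$, so that $\kappa<d$.

Choose $c$ outside the forward $g_1$-orbits of the critical points of $g_1$ and of the finitely many values omitted by $t_1$ on $\Sigma$. For every $k$, the function $g_1^{\circ k}(t_1)-c$ then has at least $d^k$ distinct zeros on $\Sigma$.

Let $A\ne0$ be a polynomial vanishing on $\Phi(\{t_1=c\})$. Then $A\circ\Phi$ is nonzero and divisible by $t_1-c$. Put

$$W_k=A\circ\Phi\circ G^{\circ k}=A\circ P^{\circ k}\circ\Phi .\tag{9}$$

Let $\nu_k$ be the least order of vanishing of $W_k$, as a function on $\mathbb C^N$, at a point of $\Sigma$.

*An upper bound for $\nu_k$.* In suitable local coordinates $\xi_i$ at any point, $G^{\circ k}$ is a translate of $(\xi_1^{j_1},\dots,\xi_N^{j_N})$. By (7), $j_i\le C\kappa^k$, since no finite point is exceptional. This substitution sends distinct monomials to distinct monomials. The first expression in (9) therefore gives

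$$\nu_k\le C\kappa^k\deg(A\circ\Phi).\tag{10a}$$

*A lower bound for $\nu_k$.* Choose a partial derivative $\partial$ of order $\nu_k$ such that $\partial W_k$ is not identically zero on $\Sigma$. Let $T$ be the Taylor polynomial of degree $\nu_k$ of $A\circ P^{\circ k}$ at $x^*$. By the second expression in (9), $W_k-T\circ\Phi$ vanishes to order greater than $\nu_k$ at every point of $\Sigma$. So on $\Sigma$ the function $\partial W_k$ agrees with $\partial(T\circ\Phi)$, a polynomial of degree at most $\nu_k\deg\Phi$.

On the other hand, $W_k=(g_1^{\circ k}(t_1)-c)\,\widetilde W_k$ for a polynomial $\widetilde W_k$. The order of $\widetilde W_k$ is at least $\nu_k$ at the general point of $\Sigma$, and hence at every point of $\Sigma$. Therefore $\partial W_k$ vanishes at the zeros of the first factor on $\Sigma$. Bézout's theorem gives

$$d^k\le\nu_k\deg\Phi\,\deg\Sigma.\tag{10b}$$

For large $k$, the inequalities (10) contradict $\kappa<d$. ■

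It follows that

$$\mathbb C[x]=\mathbb C[t]^\Gamma.\tag{11}$$

Indeed, by Proposition 1 an invariant polynomial equals $u(x)/v(x)$ with $u,v$ coprime. If $v$ were nonconstant, $\Phi$ would map the nonempty hypersurface $\{v\circ\Phi=0\}$ into $\{u=v=0\}$. The latter set is empty or has codimension 2, which contradicts Lemma 5.

### 3.4. Identification of the blocks

By (11), the ring of invariants of $\Gamma$ is a polynomial ring. The Shephard–Todd theorem [15] then says that $\Gamma$ is generated by complex reflections.

A monomial reflection either rescales one coordinate, or has the form $(t_i,t_j)\mapsto(ct_j,c^{-1}t_i)$ and fixes the other coordinates. Proposition 1 excludes the first kind. Join $i$ to $j$ when $\Gamma$ contains a reflection of the second kind in these two coordinates. Then $\Gamma$ is a direct product over the connected components of this graph.

Consider a component $\{1,\dots,n\}$ with $n\ge2$. After rescaling the coordinates along a spanning tree, its group contains all the permutation matrices. The numbers $\omega$ with $\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)\in\Gamma$ form a finite group $\mu_m$. Every reflection of the component is a transposition times a permuted copy of such a matrix. So the group of the component is $G(m,m,n)$.

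For $\gamma\in\Gamma$, (8) gives $\Phi\circ G\circ\gamma=\Phi\circ G$. The fibers of $\Phi$ are the $\Gamma$-orbits, so $G\circ\gamma=\gamma'\circ G$ for some $\gamma'\in\Gamma$.

- Taking for $\gamma$ a transposition gives $g_i=\zeta_ig_1$ with $\zeta_i\in\mu_m$.
- Taking $\gamma=\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)$ with $\omega$ primitive gives $g_1(\omega t)=\omega^rg_1(t)$ for some $0\le r<m$. Thus $g_1(t)=t^rh(t^m)$.

This is (3b). Finally, $x$ and the invariants (3a) of the various components are two systems of $N$ generators of the ring (11). They therefore differ by a polynomial automorphism. This proves the classification in Theorem 2.

### 3.5. Sharpness

Let $f_1,f_2\in\mathcal F$ be polynomials with $\kappa(f_1)\ge d=\deg f_2$. Choose a finite cycle $c_0,\dots,c_{k-1}$ of $f_1$ whose local degrees $\epsilon_j$ satisfy $\prod_j\epsilon_j\ge d^k$.

Choose positive integers $\alpha_j$ with $\epsilon_j\alpha_{j+1}=d\alpha_j$ for $j<k-1$. Then also $\epsilon_{k-1}\alpha_0\ge d\alpha_{k-1}$. So for $w(y)=\prod_j(y-c_j)^{\alpha_j}$, the polynomial $w\circ f_1$ is divisible by $w(y)^d$.

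The substitution $x_1=y_1$, $x_2=w(y_1)y_2$ therefore gives the *polynomial* system

$$P(x_1,x_2)=\Big(f_1(x_1),\ w(f_1(x_1))\,f_2\big(x_2/w(x_1)\big)\Big).\tag{12}$$

The cycle is not exceptional, so it has a preimage $c$ outside it. The map (12) sends the whole line $x_1=c$ to one point. It is not finite, so it is not equivalent to a product of blocks. This completes the proof of Theorem 2. ■

## 4. The case of the recursion (1), for arbitrary $p$

Now let $f(y)=(1-y)^p$. We first collect the properties of the polynomials (4).

The polynomial $f$ covers $q_a$ through $t=(1-y)^b$, and it is conjugate to $q_p$. All finite critical points of $q_a$ land on the cycle $0\mapsto1\mapsto0$, whose local degrees are $a$ and $b$. Hence $q_a$ is non-special and $\kappa(q_a)=\sqrt p$.

The number of distinct finite critical points of $q_a$ is $a+1$ if $b>1$, and 1 if $b=1$. So the $q_a$ are pairwise non-conjugate.

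Only the identity Möbius map commutes with an iterate of $q_a$. Indeed, such a map fixes $\infty$. It also fixes 0, the common barycenter of the fibers, and it preserves the only finite superattracting cycle $\{0,1\}$.

Polynomials of the shape (4) also occur in the study of periodic curves of unicritical polynomials in [12].

**Lemma 6.** *Every rational function $g$ related to $f$ is Möbius conjugate to some $q_a$.*

*Proof.* A common cover gives a function field $K$ in one variable with an endomorphism $\sigma$, and nonconstant $y,t\in K$ with $\sigma y=f(y)$ and $\sigma t=g(t)$.

*Step 1.* Form the cover $Y\to\mathbb P^1$ as in Lemma 3, and let $\Delta$ be its set of finite branch points. Since $Y$ is its own pullback, $f(\Delta)\subset\Delta$, and every non-critical preimage of a point of $\Delta$ lies in $\Delta$.

The only finite critical point is 1, and $f(1)=0$. If $0\in\Delta$, then also $1=f(0)\in\Delta$. So $f^{-1}(\Delta)\subset\Delta$, and $\Delta$ is empty by (7). The cover is therefore trivial, and $\sigma^kK\subset\mathbb C(y)$ for large $k$. Replacing $t$ by $\sigma^kt$, we may assume that $t=\pi(y)$ with $\pi\circ f=g\circ\pi$.

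*Step 2.* Let $y'$ be a conjugate of $y$ over $\mathbb C(t)$. The map $(f,f)$ sends components of the curve $\pi(y)=\pi(y')$ to components. So for large $k$ the locus of $(f^{\circ k}(y),f^{\circ k}(y'))$ is a periodic component.

By (MS2), it is the graph of a polynomial $\lambda$ commuting with an iterate of $f$. Since $\pi\circ\lambda=\pi$, the polynomial $\lambda$ has degree 1, and so it is the identity. Thus $f^{\circ k}(y)$ equals all its conjugates over $\mathbb C(t)$, and

$$\mathbb C(f^{\circ k}(y))\subset\mathbb C(t)\subset\mathbb C(y).$$

After a Möbius change of $t$, the map $\pi$ is therefore a polynomial right composition factor of $f^{\circ k}$. We may take $k\ge2$.

*Step 3.* We use Engstrom's theorem [16]: two right factors of a polynomial have a common right factor whose degree is the greatest common divisor of their degrees.

Put $\delta=\deg\pi$. If $p\mid\delta$, then $\pi$ is a polynomial in $f(y)$. We replace $y$ by $f(y)$ and repeat. So we may assume that $b=\gcd(\delta,p)<p$. Put $a=p/b\ge2$.

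Then $\pi$ is a polynomial in $u=(1-y)^b$, of degree $\delta/b$, which is coprime to $a$. As a polynomial in $u$, it is a right factor of $f^{\circ(k-1)}(u^a)$. So is $(1-u^a)^p$.

Suppose that $\delta/b>1$. Every prime factor of $\delta$ divides $p$, so $j=\gcd(\delta/b,ap)$ exceeds 1, and $j$ is coprime to $a$. Engstrom's theorem gives

$$(1-u^a)^p=R(\rho(u)),\qquad \deg\rho=j,\qquad \rho(0)=0.$$

For $\omega\in\mu_a$, the polynomial $\rho(\omega u)$ is a right factor of the same degree, so $\rho(\omega u)=\omega^j\rho(u)$. Also $\rho(1)\ne0$, since $R(0)=1$ and $R(\rho(1))=0$. Hence the $a$ values $\rho(\omega)$ are distinct.

These values are zeros of $R$, so their $\rho$-fibers lie in $\mu_a$. Each fiber is therefore a single point. Then $\rho'$ has at least $a(j-1)>j-1$ zeros, counted with multiplicity, which is impossible.

Thus $\mathbb C(t)=\mathbb C(u)$, and $\sigma u=q_a(u)$. ■

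**Proof of Theorem 1(i).** Sufficiency holds because $f$ covers each $q_a$. For necessity, consider one of the blocks given by Theorem 2. By Lemma 6, $g_1$ is conjugate to some $q_a$. The conjugacy is affine, because $\infty$ is the only exceptional point.

If $m=1$, apply this affine map to all the $t_i$ of the block. This preserves the ring of symmetric polynomials.

If $m>1$, the fibers of $g_1$ have barycenter 0. So the conjugacy is a rescaling, which we again apply to all the $t_i$. Now $g_1=q_a$ contains both monomials $1$ and $t^a$, so (3b) forces $m\mid a$. Replacing $t_i$ by $t_i/\zeta_i$ turns $g_i=\zeta_iq_a$ into $q_a$ and preserves the ring of invariants. ■

**Proof of Theorem 1(ii).** Let $\Psi$ be a birational conjugacy between two products of blocks, with data $(t,G,\Gamma,\Phi)$ and $(t',G',\Gamma',\Phi')$. Use $\Psi$ to identify the two fields of invariants with one field $L$, and embed $t$ and $t'$ in its algebraic closure. By Lemma 4, the $t_i$ and the $t'_j$ define the same fields $\Omega_i$, up to order.

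An element of $H_i$ induces an element of $\Gamma$ that moves at most $t_i$. The only such element is the identity. So the factors of $L$ are the fields $\mathbb C(t_i)$, and likewise they are the fields $\mathbb C(t'_j)$. Hence $t'=\alpha(t)$, where $\alpha$ permutes the coordinates and applies a Möbius map $\alpha_j$ to each.

From $\Phi'\circ\alpha=\Psi\circ\Phi$ we get $\alpha\circ G\circ\alpha^{-1}=\gamma\circ G'$ for some $\gamma\in\Gamma'$. The left side acts coordinatewise, so $\gamma=\operatorname{diag}(\zeta_j)$. Since $\zeta_j^{a'}=1$, each coordinate gives

$$\alpha_j\circ q_a\circ\alpha_j^{-1}(t)=\zeta_j\,q_{a'}(t)=\zeta_j\,q_{a'}(t/\zeta_j).$$

Therefore $a=a'$ and $\alpha_j(t)=\zeta_jt$.

So $\gamma^{-1}\circ\alpha$ is a permutation of coordinates carrying $G$ to $G'$ and $\Gamma$ to $\Gamma'$. It takes each block to a block with the same $(n,m,a)$, and it induces $\Psi$. ■

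**Proof of Theorem 1(iii).** There are $\tau(p)-1$ blocks of size 1, and $\tau_3(p)-1$ blocks of each size $n\ge2$. This gives (5).

Let $P$ be real, and let $\Psi$ conjugate it to a product of blocks $P_0$. The complex conjugate $\overline\Psi$ does so too. By (ii), $\overline\Psi=\theta\circ\Psi$ for a permutation $\theta$ of identical blocks, and conjugating again gives $\theta^2=1$.

The components of $\Psi$ are real in the blocks fixed by $\theta$, and complex conjugate in the blocks that $\theta$ exchanges. Taking real and imaginary parts gives a real equivalence of $P$ with a product of systems of two kinds: blocks in real variables, and blocks in complex variables regarded as real systems of twice the size.

Every such product occurs. Its two collections of blocks are determined by $P_0$ and the conjugacy class of $\theta$, and these are invariants of real equivalence. This gives $\mathcal N(z)\mathcal N(z^2)$. ■

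**Proof of Theorem 1(iv).** Let $\Psi\circ P=P_0\circ\Psi$, and write $J$ for the Jacobian determinant. Put $k=N+1$. Since $J\Psi$ is a nonzero constant,

$$J(P^{\circ k})=J(P_0^{\circ k})\circ\Psi,$$

and the left side is a nonzero polynomial of degree less than $ND^k$.

Fix a block $B(n,m,a)$, with variables $x_1,\dots,x_n$. Let $c\ne0$ be a critical point of $q_a^{\circ k}$. The image of $\{t_1=c\}$ under (3a) is the zero set of

$$\prod_i(c^m-t_i^m)=c^{mn}-c^{m(n-1)}x_1+\dots+(-1)^nx_n^m .\tag{13}$$

This polynomial is irreducible, being of degree 1 in $x_1$ with constant leading coefficient. The map $\Phi$ is a local isomorphism at a general point of $\{t_1=c\}$. So the chain rule applied to (8) shows that (13) divides $J(P_0^{\circ k})$. Its composite with $\Psi$ therefore has degree less than $ND^k$.

Let $S_j$ be the set of points that reach 0 in at most $j$ steps of $q_a$. These sets are $\mu_a$-invariant, and they increase strictly because 0 is not exceptional. Since 0 is critical, $S_N$ consists of critical points of $q_a^{\circ k}$. It supplies at least $N\ge n$ distinct nonzero values of $c^m$.

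By Vandermonde's determinant, $x_1,\dots,x_{n-1},x_n^m$ are affine combinations of the corresponding polynomials (13). Hence $\deg\Psi<ND^{N+1}$.

Moreover $\deg\Psi^{-1}\le(\deg\Psi)^{N-1}$ by [17]. So solvability says that one of finitely many explicit polynomial systems has a solution, the unknowns being the coefficients of $\Psi$ and $\Psi^{-1}$. Elimination of these unknowns gives the stated conditions. ■

**The evolution.** It suffices to describe one block $B(n,m,a)$. Given $x(0)$, let $s_1,\dots,s_n$ be the roots of

$$s^n-x_1(0)s^{n-1}+\dots+(-1)^{n-1}x_{n-1}(0)s+(-1)^nx_n(0)^m .\tag{14a}$$

Let $y_i(\ell)$ solve (1) with $y_i(0)=s_i^{a/m}$. Since $y_i=t_i^a$, we have for all $\ell\ge0$

$$x(\ell+1)=\Phi\big([1-y_1(\ell)]^b,\dots,[1-y_n(\ell)]^b\big).\tag{14b}$$

The polynomial $f$ is hyperbolic. So outside its Julia set, which is closed and of zero area, every orbit tends to $\infty$ or to the cycle $\{0,1\}$ [18, Ch. V]. For an open set of initial data of full measure in $\mathbb C^n$, there are therefore two possibilities.

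- Some $y_i(\ell)$ escapes. Then $x(\ell)\to\infty$, because $\Phi$ is finite.
- No $y_i(\ell)$ escapes. Let $j$ be the number of indices with $y_i(2\ell)\to1$. Then

$$x_k(2\ell)\to\binom jk,\qquad x_k(2\ell+1)\to\binom{n-j}k,\qquad k=1,\dots,n.\tag{15}$$

The convergence in (15) is doubly exponential, because $f^{\circ2}$ has local degree $p$ at 0 and at 1. The solution is *asymptotically periodic* with period 2, except when $j=n/2$. In that case it tends to an *attracting equilibrium*. The affine systems of [1] have no attracting equilibrium, since all finite fixed points of $f$ are repelling.

## 5. The $\mathbf{p=3}$ case

For $p=3$, and for any prime $p$, Theorem 1(iii) gives the following numbers of classes.

| $N$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| affine construction of [1] | 1 | 1 | 1 | 1 | 1 |
| all complex systems | 1 | 3 | 5 | 10 | 16 |
| all real systems | 1 | 4 | 6 | 16 | 24 |

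For $p=3$ and $N=2$, with a prime denoting the value at time $\ell+1$, the four real systems are

$$x_1'=1-x_1^3,\qquad x_2'=1-x_2^3;\tag{16a}$$

$$x_1'=1-x_1^3+3x_1x_2^2,\qquad x_2'=x_2^3-3x_1^2x_2;\tag{16b}$$

$$x_1'=2-x_1^3+3x_1x_2,\qquad x_2'=1-x_1^3+3x_1x_2+x_2^3;\tag{16c}$$

$$x_1'=(2-x_1)^3-3(2-x_1)(1-x_1+x_2^3),\qquad x_2'=1-x_1+x_2^3.\tag{16d}$$

The first represents the real systems of [1]. The second is $q_3$ acting on $x_1+ix_2$, and it is equivalent to the first over $\mathbb C$. The last two are $B(2,1,3)$ and $B(2,3,3)$. Each of these two has the attracting cycle $(0,0)\leftrightarrow(2,1)$ and the attracting equilibrium $(1,0)$, as (15) requires.

Every real polynomial system of two recursions, of any degree, that is algebraically solvable by copies of $y'=(1-y)^3$ is equivalent over $\mathbb R$ to exactly one of (16a)–(16d).

## 6. Final remarks

No *homogeneous* system is solvable by copies of (1). A solvable system is a finite map, so a homogeneous one would have $P^{-1}(0)=\{0\}$. This would give a nonempty finite subset of $\mathbb C^N$ that is backward invariant under $G$, contrary to (7). The homogeneous subcases contemplated in Sections 3 and 4 of [1] therefore do not occur.

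Copies of (1) with different exponents can also be combined. Since $\kappa=\sqrt p$, condition (6) becomes $p_{\max}<p_{\min}^2$. In that range the proof of Theorem 1(i) applies unchanged and gives the products of the blocks $B(n,m,a)$ belonging to the various exponents. Outside it further systems appear. For the exponents 4 and 2, one is (12) with $w(y)=y(1-y)^2$.

When (6) fails, Proposition 1 still describes every solvable system up to birational conjugacy, but we have not classified the polynomial forms. Special recursions and transcendental changes of variables are also not covered here.
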